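\documentclass[prd,amsmath,amssymb,nofootinbib,preprint,tightenlines]{revtex4-1}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\bs}{\bm\sigma}
\newcommand{\bp}{\bm\pi}
\newcommand{\rh}{\hat{\bm r}}

\begin{document}

\title{Corrections of Order $(Z\alpha)^4$ to Bound State Gyromagnetic Ratios for Arbitrary Masses and Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the corrections of order $(Z\alpha)^4$ to the $g$-factors of both constituents of a two-particle Coulomb bound state, exactly in the mass ratio. The result covers the ground state for arbitrary spins, and all $s$-states of a spin one half particle bound to a spinless one. One part of the correction is universal. The rest depends on the spins and on a few electromagnetic constants of the free particles. As special cases we obtain the second order recoil correction to the bound electron $g$-factor and the relativistic recoil correction to nuclear magnetic shielding.
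\end{abstract}

\maketitle

\section{Introduction}

Measurements of Zeeman splittings in hydrogenlike ions determine the electron mass and the magnetic moments of light nuclei. Their interpretation requires the binding corrections to the $g$-factors of both constituents. At order $(Z\alpha)^2$ these corrections are known for any mass ratio. They were found for spin one half in \cite{gh} and for arbitrary spin in \cite{eg,pach2008}. Eides and Martin \cite{em} derived them in nonrelativistic QED (NRQED) and used the Bargmann-Michel-Telegdi (BMT) equation to explain why they depend on the free $g$-factors but not on the spins.

At order $(Z\alpha)^4$ only limiting cases are available. For an electron in a static Coulomb field the answer follows from the Dirac equation \cite{breit}, and the anomalous moment was included in \cite{pcjy}. The term linear in the electron-nucleus mass ratio $m/M$ is known for a Dirac electron to all orders in $Z\alpha$ \cite{shab}. Recoil was also included in the nuclear size correction \cite{mart} and in other corrections described by a potential \cite{ki}. The point nucleus term of order $(Z\alpha)^4(m/M)^2$ is treated as an uncertainty \cite{deb}. For the nuclear $g$-factor, that is, for magnetic shielding, the relativistic correction is known only without recoil \cite{moore}. Pachucki \cite{pach2023} identified the missing recoil term as the largest uncertainty in the shielding of light ions.

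Below we obtain the whole correction of order $(Z\alpha)^4$, with no expansion in the mass ratio. It is given in Eqs.~(\ref{main})--(\ref{aS}). The calculation extends that of \cite{em} by one order in $(Z\alpha)^2$. Photon exchange is organized as in the calculations of field-free energies at order $m\alpha^6$ \cite{pach2005,zpp}. The free $g$-factors are kept exact. Other radiative effects, such as the remaining self-energy terms of order $\alpha(Z\alpha)^4$ and vacuum polarization, are separate contributions and are not considered. Neither is the annihilation channel of positronium.

\section{NRQED Hamiltonian}

The hyperfine sublevels of an $ns$ level span the product of the two spin spaces. For an atom at rest, the matrix of the interaction linear in a uniform field $\bm B$ between the exact zero-field states has the form
\beq \label{def}
H_Z=-\sum_{a=1,2}g_a^{bound}\frac{e_a}{2m_a}\bm S_a\cdot\bm B+\dots
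\eeq
The structure $(\bm S_1\times\bm S_2)\cdot\bm B$ is forbidden by time reversal. The dots therefore stand for terms with irreducible spin tensors of rank two or higher, which are absent if neither spin exceeds one half. Equation (\ref{def}) defines the bound state $g$-factors. To find $g_1^{bound}$ we need the part of $H_Z$ that has rank one in $\bm S_1$ and rank zero in $\bm S_2$. It is extracted by a trace with $\bm S_1$.

For a particle of mass $m$, charge $e$ and spin $S$ we write
\begin{gather*}
\bs=2\bm S,\qquad s=\tfrac43S(S+1),\qquad \kappa=\tfrac g2-1,\qquad
S^{ij}=\tfrac12\{S^i,S^j\}-\tfrac13\delta^{ij}\bm S^2,\\
\bp=\bm p-e\bm A,\qquad \bm F=e\bm E,\qquad \bm b=e\bm B,\qquad
W=\bs\cdot(\bp\times\bm F-\bm F\times\bp).
\end{gather*}
The parts of lowest rank in products of spin operators are
\beq \label{proj}
\{\sigma^i,\sigma^j\}\to2s\,\delta^{ij},\qquad
\{\sigma^k,S^{ij}\}\to\tfrac3{10}(s-1)\left(\delta^{ki}\sigma^j+\delta^{kj}\sigma^i-\tfrac23\delta^{ij}\sigma^k\right).
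\eeq
Both follow by taking traces. With the trace normalized to ${\rm tr}\,1=1$, one has ${\rm tr}\,S^{ij}S^{ij}=3s(s-1)/8$.

Let $v=Z\alpha$. Momenta and gradients are of order $mv$, and time derivatives of order $mv^2$. The Coulomb force is of order $m^2v^3$, and the field $\bm b$ created by the partner is of order $m^2v^4$. We count the external $\bm b$ as $m^2v^2$ and keep it to first order. The Zeeman energy is then of order $mv^2$, and we need the Hamiltonian through $mv^6$. Its relevant terms are
\begin{align}
H^{(0)}={}&\frac{\bp^2}{2m}+eA_0-\frac{g}{4m}\bs\cdot\bm b,\label{H0}\\
H^{(2)}={}&\frac{-\bp^4+\{\bp^2,\bs\cdot\bm b\}+\kappa\{\bs\cdot\bp,\bp\cdot\bm b\}}{8m^3}
+\frac{(g-1)W-c_D\bm\nabla\cdot\bm F-c_QS^{ij}\partial_iF_j}{8m^2}\nonumber\\
&+\frac{c_M\{\pi_i,(\bm\nabla\times\bm b)_i\}-c_B\bm b^2}{8m^3}-\frac{c_W}{16m^3}\bs\cdot\nabla^2\bm b,\label{H2}\\
H^{(4)}={}&-\frac{3\bp^2\left[\bp^2\,\bs\cdot\bm b+\kappa(\bs\cdot\bp)(\bp\cdot\bm b)\right]}{16m^5}-\frac{2g-1}{64m^4}\{\bp^2,W\}\nonumber\\
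&-\frac{c_X}{32m^4}\bs\cdot(\nabla^2\bm F\times\bp)-\frac{9+2c_Y}{96m^4}(\bs\cdot\bm b)\bm\nabla\cdot\bm F.\label{H4}
\end{align}

Let us check that this list is complete. The spin terms linear in the field and free of its derivatives are fixed for any spin by the BMT equation \cite{bmt,em}. They are the expansion of
\beq \label{bmt}
-\Bigl(\kappa+\frac1\gamma\Bigr)\frac{\bs\cdot\bm b}{2m}+\frac{\kappa(\bs\cdot\bp)(\bp\cdot\bm b)}{2m^3\gamma(1+\gamma)}+\Bigl(\frac g\gamma-\frac2{1+\gamma}\Bigr)\frac{W}{8m^2},\qquad \gamma=\sqrt{1+\frac{\bp^2}{m^2}}.
\eeq
All other terms, including those produced by reordering, contain field derivatives or several fields. They must be even under parity and time reversal.

At order $v^4$ these requirements leave only the $c_D$ and $c_Q$ terms. Operators of order $v^6$ enter in first order perturbation theory, so those of rank two or higher drop out of the trace. Since $\bm\nabla\cdot\bm b=0$ and $\bm\nabla\times\bm F$ is of higher order, there are four operators of rank one: the $c_W$, $c_X$ and $c_Y$ terms and $\sigma_ib_j(\partial_iF_j-\frac13\delta_{ij}\bm\nabla\cdot\bm F)$. The last one averages to zero in $s$-states. An operator of rank zero and order $v^6$ matters only if it contains the magnetic field of the partner, which carries the partner's spin. This leaves the $c_M$ and $c_B$ terms.

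Lorentz invariance fixes $c_M$ and $c_X$. Consider the one-photon vertex between the momenta $\mp\bm q/2+E\bm u$, where $E^2=m^2+\bm q^2/4$ and $\bm u\perp\bm q$. At $\bm u=0$ the charge and current densities are
\[
\rho=1-\frac{c_D\bm q^2+c_QS^{ij}q_iq_j}{8m^2},\qquad
\bm J=\frac{i\bs\times\bm q}{2m}\left[\frac g2-\frac{(1+c_W)\bm q^2}{8m^2}\right].
\]
To first order in $\bm u$ a boost, with the Wigner rotations of both states, gives
\[
\delta\rho=\bm u\cdot\bm J-\{\Omega,\rho\},\qquad \delta\bm J=\bm u\rho-\{\Omega,\bm J\},\qquad
\Omega=\frac{i\bs\cdot(\bm q\times\bm u)}{4(E+m)}.
\]
By \eq{proj}, the coefficient of $\bm u\,\bm q^2/8m^2$ in $\delta\bm J$ is $-c_D+gs/2$. The Hamiltonian gives $-2c_M$. The coefficient of $i\bs\cdot(\bm q\times\bm u)\bm q^2/64m^3$ in $\delta\rho$ is $-3-4c_W+2c_D-(s-1)c_Q/5$. The Hamiltonian gives $-1-2c_X$. Hence
\beq \label{lor}
c_M=\frac{c_D}2-\frac{gs}4,\qquad c_X=1+2c_W-c_D+\frac{s-1}{10}c_Q.
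\eeq
Constraints of this kind are known for spin one half \cite{hlps}.

The remaining coefficients are properties of the free particle. Charge and magnetic radii add $\frac43m^2r_E^2$ to $c_D$ and $\frac23gm^2r_M^2$ to $c_W$. The coefficient $c_Q$ contains the quadrupole moment, $c_B$ the magnetic polarizability, and $c_Y$ a spin polarizability. For a point scalar $c_D=c_B=0$. For a Dirac particle with a Pauli moment
\beq \label{dp}
c_D=1+2\kappa,\qquad c_W=\kappa,\qquad c_B=1,\qquad c_Q=0,\qquad c_Y=2\kappa(4+\kappa).
\eeq
These values follow from the Foldy-Wouthuysen expansion \cite{dvj,pach2005}, which up to a unitary transformation reads
\begin{multline*}
\beta\Bigl(m+\frac{O^2}{2m}-\frac{O^4}{8m^3}+\frac{O^6}{16m^5}\Bigr)+{\cal E}-\frac{[O,[O,{\cal F}]]}{8m^2}-\frac{\beta[O,{\cal F}]^2}{8m^3}\\
+\frac{3\{O^2,[O,[O,{\cal F}]]\}}{64m^4}+\frac{5[O^2,[O^2,{\cal F}]]}{128m^4}.
\end{multline*}
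Here $O=\bm\alpha\cdot\bp+i\kappa\beta\bm\alpha\cdot\bm F/2m$, ${\cal E}=eA_0-\kappa\beta\bs\cdot\bm b/2m$, and ${\cal F}={\cal E}-i\partial_t$. In particular, $-(\bs\cdot\bm b)\bm\nabla\cdot\bm F/m^4$ receives the coefficient $(3+4\kappa)/32$ from the $O^4$ term and the anticommutator, $\kappa^2/24$ from $[O,[O,{\cal F}]]$, and $\kappa/24$ from $[O,{\cal F}]^2$.

\section{Effective Two-Particle Hamiltonian. Center of Mass Motion}

Let $e_1e_2=-4\pi Z\alpha$, and use units in which $Z\alpha$ and the reduced mass $m_r$ equal one. Define
\[
x=\frac{m_2}{m_1+m_2}=\frac1{m_1},\qquad y=1-x=\frac1{m_2},\qquad Q=e_1+e_2.
\]
Unlabeled $g$, $\kappa$ and $\bs$ refer to the first particle. With $\bm r=\bm r_1-\bm r_2$ we put
\[
\bm f=\frac{\bm r}{r^3},\qquad \bm h=\bs\times\bm f,\qquad U_{ij}=\frac{\delta_{ij}+\hat r_i\hat r_j}{2r},\qquad \bm A=\frac{\bm B\times\bm r}2 .
\]
The Coulomb forces on the two particles are $-\bm f$ and $\bm f$. The Coulomb gauge vector potential of the partner, multiplied by the charge, is
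\beq \label{fields}
\bm a_1=-yU\bp_2,\qquad \bm\nabla\times\bm a_1=y\bm f\times\bp_2,\qquad \bm a_2=-xU\bp_1+\frac{gx}4\bm h.
\eeq
We have omitted the field of the second spin, which will be restored in the spin-spin interaction.

After the unitary transformation that separates the center of mass \cite{gh,eg,em}, the kinetic momenta are
\begin{gather}
\bp_1=\bm p+y\bm\Pi-q_1\bm A,\qquad \bp_2=-\bm p+x\bm\Pi+q_2\bm A,\label{cm}\\
q_1=e_1-Qy^2,\qquad q_2=e_2-Qx^2 .\nonumber
\end{gather}
The kinetic momentum $\bm\Pi$ of the whole system commutes with $\bm r$ and $\bm p$, and $[\Pi_i,\Pi_j]=iQ\epsilon_{ijk}B_k$. At order $(Z\alpha)^2$ one may set $\bm\Pi=0$. At the next order this is no longer allowed. Symmetrized products of $\bm\Pi$ describe the motion of the system, but the antisymmetric part
\beq \label{pipi}
\Pi_i\Pi_j\to\tfrac i2Q\epsilon_{ijk}B_k
\eeq
contributes to the magnetic moment. In a Weyl ordered function of $\bm r$, $\bp_1$ and $\bp_2$ one can still set $\bm\Pi=0$, because \eq{cm} is linear.

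The terms of order $v^4$ form the Breit Hamiltonian. At $\bm\Pi=\bm B=0$ its spin-orbit part annihilates $s$-states. Its spin-independent part is
\beq \label{HB}
H_{Br}=-\frac{x^3+y^3}8p^4-xy\,\bm pU\bm p+\frac d8\,4\pi\delta(\bm r),\qquad d=c_{D1}x^2+c_{D2}y^2 .
\eeq
The terms linear in $\bs$ and $\bm B$ are
\beq \label{HZ2}
H_Z^{(2)}=\frac{e_1x^3}4\left[p^2\,\bs\cdot\bm B+\kappa(\bs\cdot\bm p)(\bm p\cdot\bm B)\right]-\frac{w_1}{8r}\left[\bs\cdot\bm B-(\bs\cdot\rh)(\rh\cdot\bm B)\right],
\eeq
where
\[
w_1=(g-1)x^2q_1+gxyq_2=x\left[e_1x^2(g-1-y)+e_2y^2(g+x)\right].
\]
The terms for the second spin follow from $1\leftrightarrow2$, $x\leftrightarrow y$. The average of \eq{HZ2} is the known correction of order $(Z\alpha)^2$.

There is no Zeeman term of order $mv^5$. Dipole photons and the spin-independent two-photon vertex do not couple to spin. The first retardation term in one-photon exchange is a double commutator $[j_1,[H,j_2]]$ of the currents, and it vanishes when $j_1$ is a spin current. Exchange of two hard photons gives operators proportional to $(Z\alpha)^2\delta(\bm r)$, which change the $g$-factors only at order $(Z\alpha)^5$.

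At order $mv^6$ we therefore need six first order terms: $H_1^{(4)}$, Coulomb exchange between two corrected vertices, the correction to the transverse vertex of the second particle, the magnetic and spin-orbit corrections to that of the first, and retardation together with the seagull term. We also need the iterations of the Breit Hamiltonian.

\section{Corrections of Order $(Z\alpha)^4$}

We abbreviate $(a,b)=a/n^3+b/n^4$. The Schr\"odinger equation gives the $ns$ averages
\begin{gather*}
\langle4\pi\delta(\bm r)\rangle=(4,0),\qquad \langle r^{-2}\rangle=(2,0),\qquad \langle p^4\rangle=(8,-3),\\
\tfrac12\langle\{p^2,r^{-1}\}\rangle=(4,-1),\qquad \langle\bm pU\bm p\rangle=(2,-1).
\end{gather*}
The Weyl ordered form of $k_{ij}(\bm r)p_ip_j$ is $p_ik_{ij}p_j-\frac14\partial_i\partial_jk_{ij}$. For the components of momentum across and along $\rh$ this gives
\beq \label{weyl}
\langle p_\perp^2/r\rangle_W=(2,0),\qquad \langle p_\parallel^2/r\rangle_W=(1,-1).
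\eeq
The symbol $\doteq$ will mean that we average and keep the coefficient of $\bs\cdot\bm B$. Angular averaging gives
\begin{gather*}
\bm h\cdot\bm A\doteq\frac1{3r},\qquad \bm B\cdot(\bm\nabla\times\bm h)\doteq\tfrac23(4,0),\qquad \bm A\cdot\nabla^2\bm h\doteq-(4,0),\\
(\bm p\cdot\bm A)(\bm h\cdot\bm p)\doteq\frac{p_\perp^2}{6r},\qquad \bs\cdot(\bm A\times\bm p)\doteq-\frac{\bm r\cdot\bm p}3,
\end{gather*}
where the last two relations are used inside Weyl symbols. From Eqs.~(\ref{cm}) and (\ref{pipi}) we then obtain
\begin{align}
\{\bp_1^2,\bm h\cdot\bp_1\}&\doteq-\tfrac23q_1(4,-1)+\tfrac23y^2Q(4,0)=\tfrac23\left[e_1(4,0)-q_1(8,-1)\right],\nonumber\\
\{\bp_2^2,\bm h\cdot\bp_2\}&\doteq\tfrac23\left[q_2(8,-1)-e_2(4,0)\right],\label{anti}\\
\{\bp_1^2,\bm h\cdot\bp_2\}&\doteq\tfrac23\left[q_2(4,-1)+xyQ(4,0)\right].\nonumber
\end{align}
All these averages are finite. We write each energy shift as $(x/12)\epsilon_k\,\bs\cdot\bm B$, so that it adds $-\epsilon_k/3e_1$ to the $g$-factor.

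In the Coulomb field $W=2\bm h\cdot\bp_1$, and the average of \eq{H4} is
\begin{multline} \label{e1}
\epsilon_1=-\tfrac38(g+4)x^4e_1(8,-3)+\tfrac14(2g-1)x^3\left[q_1(8,-1)-e_1(4,0)\right]\\
+x^3\left[\tfrac32c_{X1}q_1+(\tfrac92+c_{Y1})e_1\right](1,0).
\end{multline}
The Darwin term of the second particle adds $c_{D2}y^2\pi\delta(\bm r)/2$ to the potential in the spin-orbit term of the first. The resulting operator $(g-1)c_{D2}x^2y^2\nabla^2\bm h\cdot\bp_1/32$ gives
\beq
\epsilon_2=\tfrac32(g-1)c_{D2}xy^2q_1(1,0).
\eeq
Inserting the spin part of $\bm a_2$ in $H_2^{(2)}$ produces
\[
\frac{gxy^3}{16}\left[\{\bp_2^2,\bm h\cdot\bp_2\}+c_{B2}e_2\bm B\cdot(\bm\nabla\times\bm h)-c_{M2}\nabla^2\bm h\cdot\bp_2\right],
\]
and hence
\beq
\epsilon_3=\tfrac12gy^3\left\{q_2(8,-1)+\left[4(c_{B2}-1)e_2+6c_{M2}q_2\right](1,0)\right\}.
\eeq

Next we insert $\bm a_1$ in the magnetic terms of $H_1^{(2)}$. It enters both through its curl and through the momenta that multiply the external field. After angular averaging of the latter part we have
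\[
\frac{x^3y}8\left[\{\bp_1^2,\bm h\cdot\bp_2\}+\kappa\{\bs\cdot\bp_1,N\}-\tfrac23(g+4)e_1(\bs\cdot\bm B)\,\bm pU\bm p-\tfrac12c_{W1}\nabla^2\bm h\cdot\bp_2\right],
\]
where $N=\bm f\cdot(\bp_2\times\bp_1)$ vanishes at $\bm\Pi=\bm B=0$. With \eq{pipi}, the term of $N$ linear in the field is $(q_2-q_1)[(\bm f\times\bm A)\cdot\bm p+i\bm f\cdot\bm B/2]$. Its first part annihilates $s$-states, so $\{\bs\cdot\bp_1,N\}\doteq(q_2-q_1)(4,0)/6$. Thus
\beq
\epsilon_4=x^2y\left\{q_2(4,-1)-(g+4)e_1(2,-1)+\left[4xyQ+\kappa(q_2-q_1)+3c_{W1}q_2\right](1,0)\right\}.
\eeq

The remaining first order terms contain time derivatives of currents. Let $d_a$ be the time derivative acting on the variables of particle $a$, evaluated with the leading order Hamiltonian. In particular $d_2\bp_2=\bm f+ye_2\bp_2\times\bm B$. In each of these terms the vertex of the first particle is at most linear in $\bp_1$. Its symmetrized product with the other vertex is therefore the Weyl ordered product, and we can work with symbols.

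The spin-orbit term $(g-1)x^2W/8$ changes through $\bp_1\to\bp_1-\bm a_1$ and through the transverse electric force $-d_2\bm a_1$:
\begin{align*}
\delta W&=-2\bm h\cdot\bm a_1+2\bs\cdot(d_2\bm a_1\times\bp_1)\\
&=\frac yr\bm h\cdot(\bp_2-2\bp_1)+y^2\left[\bp_2^2-3(\rh\cdot\bp_2)^2\right]\bm h\cdot\bp_1-2y^2e_2\,\bs\cdot\left[U(\bp_2\times\bm B)\times\bp_1\right].
\end{align*}
The three terms average to $y(q_2+2q_1)(2,0)/3$, $-y^2(2q_2,2q_1)/3$ and $y^2e_2(8,-2)/3$. This gives
\beq
\epsilon_5=(g-1)xy\left(2q_1+xq_2+4ye_2,\;-y(q_1+e_2)\right).
\eeq

Static exchange between the spin current of the first particle and the convection current of the second is $(gx/4)(\bs\times\bm\nabla r^{-1})\cdot\bm v_2$, where $\bm v_1=x\bp_1$ and $\bm v_2=y\bp_2$. The next term in the expansion of the photon propagator in frequency differentiates both currents and replaces $1/r$ by $-r/2$. It equals $-(gx/8)d_1d_2[\bs\cdot(\rh\times\bm v_2)]$. The spin precession term multiplies $\bs\times\bm B$ by an orbital vector and averages to zero. The other terms of $d_1d_2[\bs\cdot(\rh\times\bm v_2)]$ are
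\[
\frac{\bs\cdot(\bm v_{1\perp}\times d_2\bm v_2)}r+\left[\bm v_1\cdot\bm v_2-3(\rh\cdot\bm v_1)(\rh\cdot\bm v_2)\right]\bm h\cdot\bm v_2+\frac{\rh\cdot\bm v_2}{r^2}\,\bs\cdot(\bm v_1\times\bm v_2).
\]
The Coulomb force in $d_2\bm v_2$ contributes $gx^2y\,\bm h\cdot\bp_1/8r$ to the Hamiltonian. This cancels the part of the seagull term $y\bm a_2^2/2$ linear in spin. The rest of the displayed expression averages to
\[
xy^2\left[\tfrac23e_2(2,0)-\tfrac16(q_1+3q_2)(2,0)+\tfrac13(q_1+q_2)(1,-1)\right],
\]
so that
\beq
\epsilon_6=\tfrac12gxy^2\left(2q_2-4e_2,\;q_1+q_2\right).
\eeq

We turn to the iterations. Let $H_0=p^2/2-1/r$, let $\psi$ be its $ns$ eigenfunction with energy $E_n$, and let $G$ be the reduced Green function $1/(E_n-H_0)'$. The Breit Hamiltonian contains the term $\bm\Pi\cdot(\bm K_0+\bm K_s)$, where
\[
\bm K_0=xy(x-y)\left(U\bm p-\tfrac12p^2\bm p\right),\qquad \bm K_s=-\tfrac14x^2y\,\bm h .
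\]
Both operators are commutators with $H_0$, because $\bm f=-d\bm p/dt$ and $p^2\bm p-2U\bm p=d[\bm r(p^2-1/r)]_W/dt$. They therefore do not mix the degenerate $ns$ and $np$ states, and $G\bm h\psi=i\bs\times\bm p\,\psi$. By \eq{pipi} the second order shift is $\frac i2Q\bm B\cdot\langle\bm K\times G\bm K\rangle$, with $\bm K=\bm K_0+\bm K_s$. The two mixed terms give $Qx^2y\langle\bm K_0\cdot\bm p\rangle/6$. The term quadratic in $\bm K_s$ involves only $\bs\times\bs=2i\bs$ and $\langle\bm f\cdot\bm p\rangle=i(2,0)$, and gives $Qx^4y^2(1,0)/24$. Together,
\beq
\epsilon_7=x^2y^2Q\left[(x-y)(-4,1)+\tfrac12x(1,0)\right].
\eeq

The cross term of $H_{Br}$ and $H_Z^{(2)}$ follows from scaling, as in \cite{pcjy}. The spherically symmetric part of \eq{HZ2} is $\bs\cdot\bm B\,[(g+4)e_1x^3p^2/24-w_1/12r]$. It changes the inverse Bohr radius by the relative amount $k_1\,\bs\cdot\bm B$, where
\beq \label{k}
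k_1=\frac{w_1-(g+4)e_1x^3}{12}=\frac x{12}\left[e_2y^2(g+x)-e_1x^2(5+y)\right].
\eeq
The first term of \eq{HB} scales as the fourth power of the inverse radius, and the other two as the third power. Hence
\beq \label{e8}
\epsilon_8=\left[e_2y^2(g+x)-e_1x^2(5+y)\right]\left(6xy-4+\tfrac32d,\;\tfrac32(1-xy)\right).
\eeq

For a spin one half particle bound to a spinless one, the calculation is now complete. In the general case the Breit Hamiltonian also contains
\begin{gather*}
H_{SS}=\tfrac23\lambda\,\bs_1\cdot\bs_2\,4\pi\delta(\bm r)+\frac{T^{ij}\hat r^{ij}}{r^3},\qquad
T^{ij}=3\lambda(\sigma_1\sigma_2)^{ij}+\theta_1S_1^{ij}+\theta_2S_2^{ij},\\
\lambda=\tfrac1{16}g_1g_2xy,\qquad \theta_1=-\tfrac38c_{Q1}x^2,\qquad \theta_2=-\tfrac38c_{Q2}y^2 .
\end{gather*}
Here $\hat r^{ij}$ and $(\sigma_1\sigma_2)^{ij}$ are the symmetric traceless parts of $\hat r^i\hat r^j$ and $\sigma_1^i\sigma_2^j$. We treat these terms for $n=1$. Applying $E_1-H_0$ verifies that
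\[
G\,4\pi\delta(\bm r)\psi=\Bigl(-\frac2r+4\ln r+4r+{\rm const}\Bigr)\psi,\qquad
G\frac{\hat r^{ij}}{r^3}\psi=-\hat r^{ij}\Bigl(\frac1{3r}+\frac19\Bigr)\psi .
\]
The constant is fixed by orthogonality to $\psi$. The squared norms of the two radial functions are $N_S=28+8\pi^2/3$ and $N_T=25/81$.

The cross term of the contact interaction with the Zeeman term of the second spin again follows from scaling. It is $4\lambda k_2\{\bs_1\cdot\bs_2,\bs_2\cdot\bm B\}$. The tensor part of \eq{HZ2} acts on $\psi$ as $\sigma^kB^l\hat r^{kl}[w_1/8r-\kappa e_1x^3(1+1/r)/4]$. Its cross term with the tensor force, summed over both spins, is
\[
\frac2{15}\sum_a\tau_a\{T^{kl},\sigma_a^k\}B^l,\qquad \tau_1=\frac{11(g_1-2)e_1x^3-7w_1}{72},
\]
where $\tau_2$ and $k_2$ follow by interchanging the particles. Using \eq{proj}, the coefficient of $\bs_1\cdot\bm B$ in these two cross terms is
\beq \label{E2}
\Delta_2=\lambda s_2\left(8k_2+\tfrac43\tau_2\right)+\tfrac2{15}(s_1-1)\theta_1\tau_1 .
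\eeq

Finally, the leading Zeeman operator
\begin{gather*}
H_Z^{(0)}=-(\omega_1\bs_1+\omega_2\bs_2+2\omega_L\bm L)\cdot\bm B,\\
4\omega_1=g_1e_1x,\qquad 4\omega_2=g_2e_2y,\qquad 4\omega_L=e_1x^2+e_2y^2,
\end{gather*}
commutes with $H_0$ but not with $H_{SS}$. It contributes in third order through
\[
\langle H_{SS}GH_Z^{(0)}GH_{SS}\rangle-\tfrac12\{\langle H_{SS}G^2H_{SS}\rangle,\langle H_Z^{(0)}\rangle\}.
\]
The total angular momentum commutes with $H_{SS}$ and drops out. We may thus replace $H_Z^{(0)}$ by $H'=-\sum_a(\omega_a-\omega_L)\bs_a\cdot\bm B$. The third order term becomes
\[
-\tfrac29\lambda^2N_S[\bs_1\cdot\bs_2,[\bs_1\cdot\bs_2,H']]-\tfrac1{15}N_T[T^{ij},[T^{ij},H']].
\]
To project it on $\bs_1$ we use ${\rm tr}\,\sigma_1^k[X,[X,\sigma_a^k]]={\rm tr}\,X[\sigma_a^k,[\sigma_1^k,X]]$. Suppose $X$ has ranks $j_1$, $j_2$ in the two spins and total rank $j$. The last double commutator multiplies it by $4j_1(j_1+1)$ if $a=1$, and by $2[j(j+1)-j_1(j_1+1)-j_2(j_2+1)]$ if $a=2$. With ${\rm tr}(\bs_1\cdot\bs_2)^2=3s_1s_2$ and ${\rm tr}\,(\sigma_1\sigma_2)^{ij}(\sigma_1\sigma_2)^{ij}=5s_1s_2$, the coefficient of $\bs_1\cdot\bm B$ is
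\begin{multline} \label{E3}
\Delta_3=\lambda^2s_2\left[\tfrac{16}9N_S(\omega_1-\omega_2)+4N_T(2\omega_1+\omega_2-3\omega_L)\right]\\
+\tfrac15(s_1-1)N_T\theta_1^2(\omega_1-\omega_L).
\end{multline}

We now add Eqs.~(\ref{e1})--(\ref{e8}) for the $\epsilon_k$ and eliminate $c_{M2}$ and $c_{X1}$ by \eq{lor}. The terms of \eq{lor} that contain $s$ contribute $\Delta_1=-\lambda s_2y^2q_2+(s_1-1)c_{Q1}x^4q_1/80$ to the coefficient of $\bs_1\cdot\bm B$ at $n=1$. We collect them separately in $a_S=-4(\Delta_1+\Delta_2+\Delta_3)/xe_1$. With $z=e_2/e_1$, $\ell=x^2+zy^2$, and $d$ from \eq{HB}, the result is
\beq \label{main}
g_1^{bound}=g_1+(Z\alpha)^2\frac{a_2}{n^2}+(Z\alpha)^4\left(\frac{a_3}{n^3}+\frac{a_4}{n^4}+a_S\right),
\eeq
where
\begin{align}
a_2={}&-\tfrac13\left[x^2\left(3+y-\tfrac12g_1\right)-zy^2(g_1+x)\right],\label{a2}\\
a_3={}&(d+2xy-2)\left[x^2(3+y)-zy^2\left(\tfrac12g_1+x\right)\right]
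-\ell\left[g_1xy+(1+c_{W1})x^2+\tfrac12g_1c_{D2}y^2\right]\nonumber\\
&+\tfrac13x^2\left[8+g_1(1+y)-c_{Y1}x\right]-\tfrac13g_1zy^3(1+2c_{B2}),\label{a3}\\
a_4={}&\frac{g_1x^2}{24}(3-2y+3y^2)-\frac{1-xy}3\left[x^2(g_1-4+x)+zy^2(g_1+x)\right]-\frac{x(1+y^2)\ell}{12}.\label{a4}
\end{align}
The term $a_S$ vanishes for all $n$ if $S_1=1/2$ and $S_2=0$. For arbitrary spins and $n=1$,
\begin{align}
a_S={}&-s_2g_1g_2y^2\,\frac{x^2(29g_2+83y)+zy^2(4g_2-249-83x)}{216}\nonumber\\
&-s_2g_1^2g_2^2xy^2\left[\frac{21+2\pi^2}{108}(g_1x-zg_2y)+\frac{25}{5184}(2g_1x+zg_2y-3\ell)\right]\nonumber\\
&-(s_1-1)c_{Q1}x^2\left[\frac{x^2(33+11y-4g_1)+zy^2(7g_1-11x)}{360}+\frac{5c_{Q1}x}{576}(g_1x-\ell)\right].\label{aS}
\end{align}
The second $g$-factor follows from $1\leftrightarrow2$, $x\leftrightarrow y$, $z\to1/z$. The coefficient $a_2$ is the result of \cite{eg,em}. We do not treat excited states with a tensor force, where mixing with the degenerate $nd$ levels has to be included for $n\geq3$.

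Let us compare with the known limits. For $y=0$ and the coefficients in \eq{dp},
\[
a_3=-\tfrac23+3\kappa-\tfrac23\kappa^2,\qquad a_4=\tfrac12-\tfrac5{12}\kappa .
\]
This reproduces the Dirac value and the terms linear and quadratic in the anomalous moment in Eqs.~(3), (20) and (55) of \cite{pcjy}.

For a Dirac particle of mass $m$ bound to a point spinless nucleus of mass $M$ we have $z=-Z$. Expanding in $\eta=m/M$ gives
\beq \label{elec}
a_3=-\frac23+\eta-(3+Z)\eta^2+\dots,\qquad a_4=\frac12-\frac{13}{12}\eta+\frac{23+13Z}{12}\eta^2+\dots
\eeq
Through order $(Z\alpha)^4$ the recoil correction of \cite{shab} is $\frac23\eta(1-\varepsilon)(1+2\varepsilon)$, where $\varepsilon$ is the Dirac energy in units of $m$. Its expansion agrees with the linear terms in \eq{elec}. The quadratic terms are new. In the ground state they give
\beq
\Delta g=\frac{Z-13}{12}\left(\frac mM\right)^2(Z\alpha)^4 .
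\eeq
This is $-4.5\times10^{-15}$ for $^{12}$C$^{5+}$, far below the present experimental uncertainty.

A nuclear charge radius adds $-4(m_rr_E)^2a_2$ to $a_3$. The same value follows from \eq{HZ2} with a smeared potential and the virial theorem. For the electron it equals $\frac83m^2r_E^2(1-7\eta/2+\dots)$. The recoil coefficient given in \cite{mart} is $15/4$ in place of our $7/2$.

Now let the first particle be a spin one half nucleus with moment $g_NZ|e|\bm S/2M$, and the second a Dirac electron. Then $z=-1/Z$ and $x=\eta/(1+\eta)$. The shielding constant is $\sigma=1-g_1^{bound}/g_N$. In the ground state, Eqs.~(\ref{a3})--(\ref{aS}) give
\beq \label{shield}
\sigma^{(4)}=\alpha(Z\alpha)^3\left\{\frac{97}{108}+\frac mM\left[\frac1{2g_N}-\frac{449}{108}+\left(\frac{2041}{1296}+\frac{4\pi^2}{27}\right)g_N\right]+O\Bigl(\frac{m^2}{M^2}\Bigr)\right\}.
\eeq
The first term is the known one \cite{moore}. The terms $c_{D1}$ and $c_{W1}$ also reproduce the known size correction $-\frac23\alpha(Z\alpha)^3m^2(r_E^2+r_M^2)$ \cite{pach2023}.

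The recoil term in \eq{shield} is the contribution $\sigma^{(4,1)}$ left open in \cite{pach2023}. With $g_N=5.5857$ for hydrogen and $g_N=-6.3683$ for $^3$He$^+$,
\beq
\sigma^{(4,1)}({\rm H})=1.99\times10^{-11},\qquad \sigma^{(4,1)}(^3{\rm He}^+)=-9.73\times10^{-11}.
\eeq
These values are about seven and thirteen times the uncertainties assigned to this term in \cite{pach2023}. Most of the effect comes from \eq{E3}: the singlet and triplet states have slightly different radial functions, which reduces the electron magnetic moment matrix element between them. The shielding here is defined by \eq{def}. A Breit-Rabi analysis at this accuracy must also include the hyperfine corrections quadratic in the field \cite{ms}.

\section{Limits of Universality and the Bargmann-Michel-Telegdi Equation}

Universality does not survive at order $(Z\alpha)^4$. The coefficient $a_3$ contains $c_D$ and $c_B$, which differ already between point particles of spin zero and one half. The term $a_S$ depends explicitly on $S(S+1)$. The coefficient $a_4$, however, depends only on the masses, the charges and the free $g$-factor, just as $a_2$ does. We now give a semiclassical explanation of this fact. It also provides an independent check of the full mass dependence of $a_4$. The derivation above does not rely on it.

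A time average over a bound orbit is a contour integral around the turning points. The terms that are pure powers of $(Z\alpha/n)^2$ come from the residue at $r=\infty$. To find them we need the magnetic moment only through order $Z\alpha/r$, but exactly in the velocities. At this order the particles move on straight lines and only their charges and dipole moments matter, so the spin dynamics is that of the BMT equation.

Consider radial motion with asymptotic momenta $\pm p$, energies $E_a=\gamma_am_a$ and total energy $E=E_1+E_2$. Let $w$ be the relative velocity and $\Gamma$ its Lorentz factor. The radial momentum is $p+Z\alpha/wr+\dots$, and quantization gives the relativistic Balmer formula \cite{biz},
\[
\Gamma=\left[1+(Z\alpha/n)^2\right]^{-1/2},\qquad E^2=m_1^2+m_2^2+2m_1m_2\Gamma,\qquad E_1=\frac{m_1(m_1+m_2\Gamma)}E .
\]
The same residue gives
\[
\langle\gamma_1^{-1}\rangle=\frac{E_1}{m_1},\qquad \Bigl\langle\frac{Z\alpha}r\Bigr\rangle=\frac{E_1E_2}E(1-\Gamma^2).
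\]
A spin along the line of motion has the effective $g$-factor $g_1/\gamma_1$. A transverse spin keeps the factor $g_1$, but it also deflects both particles. Their velocities along $\bm S\times\rh$ are
\[
u_1=\frac{Z\alpha S}{m_1E_1\gamma_2^2r^2}\left(-\frac{g_1}4+\frac{g_1-2}2+\xi\right),\qquad
u_2=\frac{Z\alpha S}{m_1E_2\gamma_1^2r^2}\left(-\frac{g_1}4-\xi\right).
\]
The terms $-g_1/4$ are the integrated forces between the dipole and the charge. The term $(g_1-2)/2$ is the difference between $m\bm v$ and the momentum of a particle with an anomalous moment. The terms with
\[
\xi=\frac{m_1(\gamma_1-1)}{2wp}=\frac{m_1m_2\Gamma}{2E(E_1+m_1)}
\]
come from the Coulomb force. They arise because the two lines must be offset by $(\gamma_1-1)S/p$ for the total angular momentum to equal $S$.

Up to a time derivative, the orbital moment of this motion is $r(e_1E_2u_1-e_2E_1u_2)/E$. Giving the longitudinal and transverse orientations the weights $1/3$ and $2/3$, we find
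\beq \label{cl}
g_1^{cl}=\frac{g_1}3\left(2+\frac{E_1}{m_1}\right)+\frac{1-\Gamma^2}{3E^2}\left[m_2^2(g_1-4+4\xi)+zm_1^2(g_1+4\xi)\right].
\eeq
For $g_1=2$ and $m_2\to\infty$ this is $\frac23(1+2\Gamma)$, the form of the Dirac result. For general masses put $t=(Z\alpha/n)^2$. Then
\begin{gather*}
\frac{E_1}{m_1}=1-\frac{x^2}2t+\frac{x^2}8(3-2y+3y^2)t^2+\dots,\qquad
4\xi=x-\frac x4(1+y^2)t+\dots,\\
\frac{(m_1+m_2)^2(1-\Gamma^2)}{E^2}=t-(1-xy)t^2+\dots
\end{gather*}
Substitution gives $g_1^{cl}=g_1+a_2t+a_4t^2+\dots$, with exactly the coefficients in Eqs.~(\ref{a2}) and (\ref{a4}). The agreement holds for all masses, charges and $g$-factors, and it tests the retardation and center of mass terms, which first appear at second order in recoil. We have established the expansion of \eq{cl} in NRQED only through $t^2$.

Thus the universal terms are those governed by the long range part of the interaction. Sensitivity to the structure and the spin of the constituents first appears at order $(Z\alpha)^4$, through the contact interactions in $a_3$ and the spin-spin and quadrupole forces in $a_S$.

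\end{document}
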